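\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\up}{\overline}
\newcommand{\dn}{\underline}

\begin{document}

\title[Small solutions of non-linear difference equations]
{On the least order of a discrete Painlev\'e transcendent and the growth
of small solutions of non-linear difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D35, 39A45; Secondary 33E17, 39A36}
\keywords{Discrete Painlev\'e equations, order of growth, logarithmic
differences, tau functions, algebraic difference equations}

\begin{abstract}
Chiang and Feng showed that the differences of a meromorphic function of
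order less than one behave like its derivatives, and applied this to linear
and to first order difference equations. We show that solutions of such
small growth also occur beyond these two classes. For a discrete Painlev\'e
equation of type $D_6^{(1)}$ we determine the least order of a
transcendental meromorphic solution. It is exactly $2/3$, and it is attained
by an explicit solution which cannot be reduced to linear or first order
equations. For every rational $\rho$ in $(0,1)$ we construct an entire
function of order $\rho$ which satisfies an algebraic difference equation but
no linear one. We also prove that the transcendental entire solutions of
second order algebraic difference equations have positive order, which is
the difference analogue of a theorem of Zimoglyad.
\end{abstract}

\maketitle

\section{Introduction}

The following notation is used throughout. Meromorphic functions are
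meromorphic in the whole plane, $\sigma(f)$ is the order of $f$, and $r=|z|$.
We put
\[
 \up f(z)=f(z+1),\qquad \dn f(z)=f(z-1),\qquad \Delta f=\up f-f .
\]
An \emph{algebraic difference equation} is an equation
$P(z,f(z),\dots,f(z+n))=0$, where $P$ is a non-zero polynomial with complex
coefficients. If $\lambda$ is a partition, then $|\lambda|$ is the number of
boxes in its diagram and $h_\lambda$ is the product of its hook lengths. The
box in row $i$ and column $j$ has \emph{content} $c=j-i$.
\medskip

Ablowitz, Halburd and Herbst \cite{AHH} proposed that the integrability of a
difference equation is reflected in the order of its meromorphic solutions.
Halburd and Korhonen \cite{HK} showed that finite order singles out the
discrete Painlev\'e equations within a large class of second order
equations. Shimomura \cite{Shi} constructed meromorphic solutions of several
of these equations. It is then natural to ask how slowly their solutions can
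grow.

Order one is the natural dividing line in this question. Below it there are
no non-constant periodic functions, so a solution cannot contain arbitrary
periodic parameters, and Chiang and Feng \cite{CF} proved that differences
may be replaced asymptotically by derivatives. They deduced that a
transcendental entire solution of order less than one of a linear equation
with polynomial coefficients has positive rational order, extending
\cite{IY}. They also deduced that the transcendental entire solutions of
first order algebraic difference equations have positive order. The linear
theory has since been taken much further. The solutions have mean type
\cite{CF2} and completely regular growth \cite{XLL}, and every rational order
in $(0,1)$ occurs \cite{IW}. As far as we know, however, all known
transcendental solutions of order less than one of algebraic difference
equations are built from solutions of linear equations.
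\medskip

We study the system
\begin{equation}\label{E:dP}
 \up x+x=\frac{z+1}{y}+\frac{z-b}{y-1},\qquad
 y+\dn y=1+\frac{2z-b}{x}-\frac{t}{x^2},
\end{equation}
where $b$ and $t\ne0$ are constants. This is a discrete Painlev\'e equation
of surface type $D_6^{(1)}$ in Sakai's classification \cite{Sak}, \cite{KNY}.
By the order of a solution we mean $\max\{\sigma(x),\sigma(y)\}$. Our main
result is that for $b\notin\Z$
\begin{equation}\label{E:main}
 \min\big\{\text{order of a transcendental meromorphic solution of
 \eqref{E:dP}}\big\}=\frac23 .
\end{equation}
The lower bound is Theorem \ref{T:lower}, and it holds for all $b$. A solution
which attains it is given in Theorem \ref{T:exist}. This solution cannot be
obtained by solving any finite sequence of linear and first order equations
(Proposition \ref{P:irr}). Thus order less than one does not force an equation
to be linearizable, even when the equation is only of the second order.

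The extremal solution is expressed through the case $k=l=1$ of the series
\begin{equation}\label{E:T}
 T_{k,l}(z,b;t)=\sum_\lambda\frac{t^{|\lambda|}}{h_\lambda^2}
 \prod_{\text{boxes of }\lambda}\frac{(z+c)^k}{(b+c)^l},
\end{equation}
summed over all partitions. Our second result (Theorem \ref{T:rational}) uses
other values of $k$ and $l$. It gives, for each rational order in $(0,1)$, an
entire solution of an algebraic difference equation which satisfies no linear
difference equation with polynomial coefficients.

Our third result limits how small such a solution can be. P\'olya \cite{Pol}
proved that a transcendental entire function of order zero satisfies no
algebraic differential equation of the first order. Zimoglyad \cite{Zim}
proved the same for the second order, and Valiron \cite{Val} had given a
counterexample of the third order. The difference analogue of P\'olya's
theorem is in \cite[\S7]{CF}. Theorem \ref{T:Zim} is the difference analogue
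of Zimoglyad's theorem.
\medskip

Several ingredients are classical. The series \eqref{E:T} are hypergeometric
tau functions in the sense of Orlov and Scherbin \cite{OS}. Sums over
partitions for Painlev\'e tau functions were found by Gamayun, Iorgov and
Lisovyy \cite{GIL}. The B\"acklund transformations and determinant solutions
of the third Painlev\'e equation are taken from Okamoto \cite{Oka}. These works
treat the sums and determinants as functions of $t$, whereas our results
concern their growth in the parameter $z$. The passage from confined
singularities to tau functions goes back to \cite{GRP} and \cite{RGS}. The
proof of the lower bound combines it with the estimates of \cite{CF} and with
a sharper bound for \emph{second} logarithmic differences. That bound holds
only at suitably chosen points, which is enough for our purpose.
\medskip

We state the lower bound in \S\ref{S:lower} and prove it in
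\S\ref{S:proof-lower}. The solution of order $2/3$ is constructed in
\S\ref{S:exist}, and the other rational orders are treated in
\S\ref{S:rational}. General second order equations are the subject of
\S\ref{S:second}. In \S\ref{S:remarks} we discuss the exponent $2/3$ and the
questions which are left open.

\section{A Lower Bound for the Order}\label{S:lower}

\begin{theorem}\label{T:lower}
Let $b\in\C$ and $t\ne0$. If $(x,y)$ is a meromorphic solution of
\eqref{E:dP} of order less than $2/3$, then $x$ and $y$ are rational.
\end{theorem}

\begin{remark}
Theorem \ref{T:exist} shows that $2/3$ is best possible for every $t\ne0$ and
every $b\notin\Z$.
\end{remark}

\section{Proof of Theorem \ref{T:lower}}\label{S:proof-lower}

\subsection{Preliminary results}

\begin{lemma}[{\cite[Theorem 5.1]{CF}}]\label{L:CF}
Let $F\not\equiv0$ be meromorphic of order $\sigma<1$, and let
$\varepsilon>0$. Then $F(z\pm1)/F(z)=1+O(r^{\sigma-1+\varepsilon})$ for $r$
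outside a set of finite logarithmic measure.
\end{lemma}

\begin{lemma}\label{L:second}
Let $\tau\not\equiv0$ be entire of order $\sigma<1$, let $n(r)$ count its
zeros in $|z|<r$, and put $\Theta=\up\tau\,\dn\tau/\tau^2$.
\begin{enumerate}
\item[(i)] Suppose that the circle $|z|=r$ has distance more than $2$ from the
zeros of $\tau$, and that $|\Theta-1|<1$ on it. Then
\[
 \oint_{|z|=r}z\log\Theta(z)\,dz=-2\pi i\,n(r).
\]
\item[(ii)] Let $\sigma/2<\alpha<1$, and let $E$ have finite logarithmic
measure. Then there is a sequence $z\to\infty$ with $r\notin E$ for which
\[
 \Theta(\zeta)=1+O(r^{2\alpha-2}),\qquad |\zeta-z|\le\tfrac12r^{1-\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_j$ be the zeros of $\tau$. Hadamard's theorem gives
$\Theta(z)=\prod_j\big(1-(z-z_j)^{-2}\big)$. The integral of
$z\log(1-(z-z_j)^{-2})$ over the circle is $-2\pi i$ if $|z_j|<r$, and it is
zero otherwise. A constant added to $\log\Theta$ does not affect the integral,
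so (i) follows.

For (ii), add to $E$ the radii which lie within $2$ of some $|z_j|$. They have
finite logarithmic measure because $\sigma<1$. The part of
$R\le|z|\le2R$ where $r\notin E$ has area at least $R^2$ when $R$ is large. The
integral of $\sum|z-z_j|^{-2}$ over this part is
\[
 O\Big(n(4R)\log R+R^2\sum_{|z_j|\ge4R}|z_j|^{-2}\Big)=o(R^{2\alpha}).
\]
So it contains a point where $\sum|z-z_j|^{-2}\le r^{2\alpha-2}$. Every zero
has distance at least $r^{1-\alpha}$ from this point. Hence
$\sum|\zeta-z_j|^{-2}\le4r^{2\alpha-2}$ in the disc of (ii).
\end{proof}

Let $(x,y)$ be a meromorphic solution of \eqref{E:dP}. We put $m=2z-b$ and
\begin{gather*}
 u=x-\frac{z-b}{y-1}=\frac{z+1}{y}-\up x,\qquad
 g=x(z-x\dn y)-\frac t2,\qquad N=x^2(y-1)\dn y,\\
 S=N-z(z-b),\qquad U=u+\dn u,\qquad D=u-\dn u .
\end{gather*}

\begin{lemma}\label{L:identities}
We have $u\not\equiv0$, and
\begin{equation}\label{E:abc}
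 \up g+g=u(m+1-u),\qquad NU=mg-\frac{bt}2,\qquad Nu\dn u=g^2-\frac{t^2}4 .
\end{equation}
Moreover
\begin{gather}
 D(m-U)=\up S-\dn S,\label{E:I1}\\
 \tfrac12m(U^2+D^2)+m(\up S-2S+\dn S)+(4S-b^2)U+2bt=0,\label{E:I2}\\
 (4S-b^2)U^2+m^2D^2+4btU=4t^2\,z(z-b)/N.\label{E:I3}
\end{gather}
If $N$ is rational, then so are $x$ and $y$.
\end{lemma}

\begin{proof}
The two expressions for $u$ give
\begin{equation}\label{E:u}
 \up xy=z+1-uy,\qquad x(y-1)=z-b+u(y-1).
\end{equation}
Together with the second equation of \eqref{E:dP}, this gives
\begin{equation}\label{E:g}
\begin{split}
 g+t/2&=x(z-x\dn y)=x\dn y\,\dn u,\\
 g-t/2&=x\big(x(y-1)-z+b\big)=x(y-1)u .
\end{split}
\end{equation}
Hence $u\not\equiv0$, since $t\ne0$. Shifting the first line of \eqref{E:g}
and adding the second gives the first identity in \eqref{E:abc}. Multiplying
the two lines gives the third. For the second, write
$NU=x\dn y(g-t/2)+x(y-1)(g+t/2)$ and insert
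\[
 x\dn y=z-\frac{g+t/2}{x},\qquad x(y-1)=z-b+\frac{g-t/2}{x}.
\]
The same two formulas give
\[
 \up N=(z+1-b)\up xy+(\up g-t/2)y,\qquad N=zx(y-1)-(g+t/2)(y-1).
\]
By \eqref{E:u} and \eqref{E:abc}, it follows that
$\up N-N=m+1+uz-u^2y-g-t/2$. Since $\up g+t/2=u(z+1-uy)$, this says that
$\up S-S=\up g-g-u$. Combining this with the first identity in \eqref{E:abc},
we obtain
\[
 2g=u(m-u)-(\up S-S)=\dn u(m-\dn u)+(S-\dn S).
\]
The difference of these two expressions is \eqref{E:I1}. Now
$2mg=2NU+bt$ and $4N=m^2-b^2+4S$. Substituting these in the sum of the two
expressions gives \eqref{E:I2}. Substituting them in
$N(U^2-D^2)=4g^2-t^2$ gives \eqref{E:I3}.

Suppose that $N$ is rational. Either $U\equiv m$, or \eqref{E:I1} turns
\eqref{E:I2} into a quartic equation for $U$. So $U$ is algebraic, and by
\eqref{E:I2} so is $D$. Being meromorphic, $u$ is therefore rational. Then $g$
is rational by \eqref{E:abc}, and $g-t/2=u(z-b)+u^2(y-1)$ shows that $y$ is
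rational. So is $x=u+(z-b)/(y-1)$.
\end{proof}

\begin{lemma}\label{L:tau}
If $(x,y)$ has order less than one, then
\begin{equation}\label{E:Ntau}
 N=N_0\,\frac{\up\tau\,\dn\tau}{\tau^2},
\end{equation}
where $N_0$ is rational and $\tau$ is entire with $\sigma(\tau)\le\sigma(x)$.
\end{lemma}

\begin{proof}
Consider, for $z$ near a fixed point, the sequence of germs
\[
 \dots,\ y(z-1),\ x(z),\ y(z),\ x(z+1),\ y(z+1),\ \dots
\]
Each entry is determined by the two before it. Suppose that two consecutive
entries are finite at the point. Then the next is finite too, unless the second
of them is an entry $y$ with value $0$ or $1$, or an entry $x$ with value $0$.
In these cases let $\epsilon$ be the germ $y$, $y-1$ or $x$ which vanishes.
Away from the points $-1$, $-2$, $b$ and $b-1$, the system gives
\begin{align*}
 \text{(A)}\quad& y=\epsilon, &&\up x=\frac{z+1}{\epsilon}+O(1),
   &&\up y=1+\frac{z+1-b}{z+1}\epsilon+O(\epsilon^2);\\
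 \text{(B)}\quad& y=1+\epsilon, &&\up x=\frac{z-b}{\epsilon}+O(1),
   &&\up y=\frac{z+2}{z-b}\epsilon+O(\epsilon^2);\\
 \text{(C)}\quad& x=\epsilon, &&y=-\frac t{\epsilon^2}+\frac m\epsilon+O(1),
   &&\up x=-\epsilon-\frac{m+1}t\epsilon^2+O(\epsilon^3).
\end{align*}
In each case the polar terms cancel in the following entry, so we again have
two consecutive finite entries.

Since the order is less than one, each progression $z_0+\Z$ contains points
arbitrarily far out in both directions at which $x$ and $y$ are finite. Only
two progressions, at most, contain an excluded point. So, with finitely many
exceptions, each zero or pole of $x$, $y$ or $y-1$ belongs to exactly one
pattern (A), (B) or (C).

Let $\epsilon$ vanish to order $j$. The patterns (A) and (C) contribute nothing
to the divisor of $N=x^2(y-1)\dn y$. The pattern (B) contributes the orders
$j,-2j,j$ at $z,z+1,z+2$. Let $\tau$ be the canonical product whose zeros are
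the poles of $x$ of type (B), with their multiplicities. Then
$\sigma(\tau)\le\sigma(x)$. The function $N\tau^2/(\up\tau\,\dn\tau)$ has order
less than one and finitely many zeros and poles, so it is rational.
\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}

By Lemma \ref{L:tau} it is enough to prove the following statement, which we
shall use again in \S\ref{S:exist}.

\begin{proposition}\label{P:key}
Let $(x,y)$ be a solution of \eqref{E:dP} of order at most $2/3$. Suppose that
\eqref{E:Ntau} holds with $N_0$ rational and $\tau$ entire of order less than
$2/3$. Then $N_0=O(z^{-2})$ at infinity, and $x$ and $y$ are rational.
\end{proposition}

\begin{proof}
Fix $0<\delta<1/12$ with $\sigma(\tau)<2/3-2\delta$. By Lemma \ref{L:CF} there
is a set $E$ of finite logarithmic measure such that, for $r\notin E$,
\begin{equation}\label{E:near}
 F(z\pm1)=F(z)\big(1+O(r^{-1/3+\delta})\big),\qquad F=u,\ g,\ \tau .
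\end{equation}
We enlarge $E$ so that the remaining circles have distance more than $2$ from
the zeros of $\tau$ and avoid the poles of all functions in
Lemma \ref{L:identities}. In what follows $z\to\infty$ with $r\notin E$, and
$A\approx B$ means $A=B(1+o(1))$. Put $w=m+1-u$. Then $N\approx N_0$, and
\eqref{E:abc} gives
\begin{equation}\label{E:approx}
 2g\approx uw,\qquad 2Nu\approx mg-\frac{bt}2,\qquad
 Nu^2\approx g^2-\frac{t^2}4 .
\end{equation}

Suppose that $g\to\infty$ along a sequence. The last two relations give
$u\approx2g/m$ and $N\approx m^2/4$. The first then gives $w\approx m$, that
is, $u=o(r)$.

Suppose instead that $g$ is bounded along a sequence. Then $uw$ is bounded and
$u+w=m+1$, so on a subsequence $u=O(1/r)$ or $w=O(1/r)$. If $u=O(1/r)$, then
$mu/2\approx g$, and the second relation gives $Nu^2=g^2+o(1)$. This
contradicts the third, since $t\ne0$. Hence $u\approx m$ and $N=O(r^{-2})$.

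As $N_0$ is rational, only one of these two types of sequence can occur.
\smallskip

\emph{Case 1: $N_0=O(z^{-2})$, $g$ is bounded and $u\approx m$.} The second
relation in \eqref{E:approx} gives $g=O(1/r)$. Therefore $w=(\up g+g)/u$ and
$\dn w=(g+\dn g)/\dn u$ are both $O(r^{-2})$, and $u\dn u=m^2-1+O(1/r)$. The
last identity in \eqref{E:abc} now gives
\[
 N=-\frac{t^2}{4m^2}\big(1+O(r^{-2})\big).
\]
Since $N_0$ is rational and $N\approx N_0$, we get
$\log(N/N_0)=C/z+O(r^{-2})$ for some constant $C$. By
Lemma \ref{L:second}(i), $\tau$ has finitely many zeros. Thus $N$ is rational,
and Lemma \ref{L:identities} shows that $x$ and $y$ are rational.
\smallskip

\emph{Case 2: $N_0\approx z^2$ and $u=o(r)$.} We show that this is impossible.
Write $N_0=z(z-b)+\kappa z+O(1)$. Apply Lemma \ref{L:second}(ii) with
$\alpha=1/3-\delta$, let $z$ run through the resulting sequence, and put
$L=r^{1/3-\delta}$. Then $S(\zeta)-\kappa\zeta=O(L^2)$ for
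$|\zeta-z|\le r/(2L)$. Since $L^3/r\to0$, Cauchy's estimates give
\[
 S=\kappa z+O(L^2),\qquad \up S-\dn S=2\kappa+o(1),\qquad
 \up S-2S+\dn S=O(L^4/r^2).
\]
As $U=o(r)$, the identity \eqref{E:I1} gives
\begin{equation}\label{E:mD}
 mD=2\kappa+o(1).
\end{equation}
We have $1/r\le L^4/r^2$ because $\delta<1/12$. So \eqref{E:I2} and
\eqref{E:I3} become
\begin{gather}
 U^2+\big(4\kappa+O(L^2/r)\big)U=O(L^4/r^2),\label{E:J2}\\
 \big(4\kappa z+O(L^2)\big)U^2+4\kappa^2+4btU=4t^2+o(1).\label{E:J3}
\end{gather}
If $\kappa=0$, then \eqref{E:J2} gives $U=O(L^2/r)$. Since $L^6/r^2\to0$, the
left side of \eqref{E:J3} tends to zero, contrary to $t\ne0$.

If $\kappa\ne0$, then by \eqref{E:J2} either $U\to-4\kappa$ or $U=O(L^4/r^2)$
on a subsequence. The former contradicts \eqref{E:J3}. In the latter case
\eqref{E:near} gives $D=O(r^{-1/3+\delta}|U|)=O(r^{-1-3\delta})$, which
contradicts \eqref{E:mD}. This proves the proposition, and with it
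Theorem \ref{T:lower}.
\end{proof}

\section{Transcendents of Order Two Thirds}\label{S:exist}

\subsection{Main results}

We write $T(z,b)$ for $T_{1,1}(z,b;t)$. Thus
\[
 T(z,b)=1+\frac zb\,t+\frac{z(zb-1)}{2b(b^2-1)}\,t^2+\cdots .
\]

\begin{theorem}\label{T:exist}
Let $b\notin\Z$ and $t\ne0$. Then $T(z,b)$ is an entire function of $z$ of
order exactly $2/3$, and
\begin{equation}\label{E:xy}
\begin{split}
 x(z)&=(b+1)\,\frac{T(z,b+1)\,T(z+1,b+1)}{T(z,b)\,T(z+1,b+2)},\\
 y(z)&=\frac{z+1}{b+1}\,\frac{T(z,b)\,T(z+2,b+2)}{T(z+1,b+1)^2}
\end{split}
\end{equation}
is a meromorphic solution of \eqref{E:dP} of order exactly $2/3$.
\end{theorem}

The next statement confirms that this solution is not a disguised solution of
linear or first order equations. Its proof is of a standard kind; compare
Nishioka \cite{Nis}. A \emph{difference field} here is a field containing
$\C(z)$, together with an automorphism which extends $z\mapsto z+1$.

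\begin{proposition}\label{P:irr}
Let $\C(z)=K_0\subset K_1\subset\dots\subset K_n$ be difference fields of
meromorphic functions. Suppose that each $K_i$ either has transcendence degree
at most one over $K_{i-1}$, or is generated over it by the entries of a vector
$Y$ with $\up Y=AY$, where $A$ is an invertible matrix over $K_{i-1}$. Then the
functions \eqref{E:xy} are algebraically independent over $K_n$.
\end{proposition}

We need two lemmas on the series \eqref{E:T}. In both of them $b\notin\Z$ and
$1\le k\le l$.

\begin{lemma}\label{L:upper}
The function $T_{k,l}(z,b;t)$ is entire in $(z,t)$. For fixed $t$,
\[
 \log^+|T_{k,l}(z,b;t)|=O\big(r^{2k/(l+2)}\big).
\]
\end{lemma}

\begin{proof}
Let $|\lambda|=n\ge1$, and let $e_1\le\dots\le e_n$ be the values of $1+|c|$ on
its boxes. A diagram with $d$ boxes of the same content contains a $d\times d$
square. So each content occurs at most $\sqrt n$ times, and
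$e_i\ge i/(2\sqrt n)$. Hence
\[
 \prod e_i\ge\Big(\frac{\sqrt n}{2e}\Big)^n,\qquad
 \prod\Big(1+\frac r{e_i}\Big)\le\frac{(n+2r\sqrt n)^n}{n!}
 \le e^n\Big(1+\frac{2r}{\sqrt n}\Big)^n .
\]
Since $|b+c|$ is bounded below by a positive multiple of $1+|c|$, the product in
\eqref{E:T} has modulus at most $C^n(\sqrt n+r)^{kn}n^{-ln/2}$. Also
$\sum_{|\lambda|=n}h_\lambda^{-2}=1/n!$. With $\mu=1+l/2$, the series is
therefore dominated by
\[
 \sum_n\frac{(C_1|t|)^n}{n!}+\sum_n\frac{(C_1|t|r^k)^n}{(n!)^\mu}
 \le\exp(C_1|t|)+\exp\big(\mu(C_1|t|r^k)^{1/\mu}\big). \qedhere
\]
\end{proof}

For a weight $W$ on the non-negative integers, let $\mathcal D_n[W]$ be the
determinant of the matrix $\big(\sum_ss^{i+j}W(s)\big)_{0\le i,j<n}$.

\begin{lemma}\label{L:Hankel}
For a positive integer $n$ put
\[
 W_n(s)=\frac{t^s\,(s!)^{k-2}}{\Gamma(s+b-n+1)^l},\qquad
 \gamma_n=\prod_{s=0}^{n-1}\frac{t^s\,(s!)^k}{\Gamma(b-s)^l}.
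\]
Then $\mathcal D_n[W_n]=\gamma_n\,T_{k,l}(n,b;t)$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\mathcal D_n[W_n]$ is the sum of
$\prod_{i<j}(s_i-s_j)^2\prod_iW_n(s_i)$ over $s_1>\dots>s_n\ge0$. Put
$s_i=\lambda_i+n-i$ and use Frobenius' formula
$\prod_{i<j}(s_i-s_j)=h_\lambda^{-1}\prod_i s_i!$. The summand becomes
$\gamma_n$ times the term of \eqref{E:T} with index $\lambda$. The terms with
more than $n$ rows vanish at $z=n$, since they have a box of content $-n$.
\end{proof}

\subsection{Proof of Theorem \ref{T:exist}}

\begin{proof}
We first work with formal power series in $t$. Let $a$ be an indeterminate and
let $\theta=t\,d/dt$. The third Painlev\'e equation is equivalent to
\begin{equation}\label{E:PIII}
 \theta q=q^2(2p-1)-bq+t,\qquad \theta p=-2qp(p-1)+bp-a .
\end{equation}
Its Hamiltonian $H=q^2p(p-1)-bqp+aq+tp$ satisfies $\theta H=tp$. Since
$b\notin\Z$, comparison of coefficients shows that \eqref{E:PIII} has exactly
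one power series solution with $q(0)=0$. Its coefficients are polynomials in
$a$, and
\[
 q=\frac t{b+1}+\cdots,\qquad p=\frac ab+\cdots,\qquad H(0)=0 .
\]
Define $\mathcal T=\mathcal T(a,b)=1+\cdots$ by $\theta\log\mathcal T=H$, and put
$x=t/q$. A subscript $i,j$ will mean that $(a,b)$ is replaced by $(a+i,b+j)$.

Differentiation shows that $(x,(a-qp)/x)$ solves \eqref{E:PIII} with parameters
$(a,2a-b-1)$. It also shows that $(q-(b-a)/(p-1),\,p)$ solves \eqref{E:PIII}
with parameters $(a,2a-b)$. We compose these two transformations, and we also
conjugate the composite by the symmetry $(q,p,t,a)\mapsto(-q,1-p,-t,b-a)$. Both
resulting solutions have first component zero at $t=0$. By uniqueness,
\begin{align}
 p_{0,1}&=\frac{a-qp}x, & q_{0,1}&=x-\frac{a-b-1}{p_{0,1}-1},\label{E:B1}\\
 p_{1,1}&=1-\frac{b-a-q(p-1)}x, & q_{1,1}&=-x+\frac{a+1}{p_{1,1}} .\label{E:B2}
\end{align}
Put $a=z$ and $y=p_{1,1}$, so that $\dn y=p_{0,1}$. Adding the formulas on the
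left gives the second equation of \eqref{E:dP}. Replacing $a$ by $a+1$ in
\eqref{E:B1} and comparing the two values of $q_{1,1}$ gives the first.

Next, \eqref{E:PIII} gives $\theta(qp)=tp-tp_{0,1}$ and
$\theta(q(p-1))=tp-tp_{1,1}$. Hence
\begin{equation}\label{E:H}
 H_{0,1}=H-qp,\qquad H_{1,1}=H-q(p-1).
\end{equation}
We apply \eqref{E:B1}--\eqref{E:H} at $(a-1,b-1)$, at $(a,b-1)$ and at
$(a+1,b+1)$, and obtain in turn
\begin{align*}
 H_{1,1}-2H+H_{-1,-1}&=-2q(p-1)+b-\frac ap=\theta\log p,\\
 H_{0,1}-2H+H_{0,-1}&=-2qp+b+\frac{b-a}{p-1}=\theta\log(p-1),\\
 H_{0,1}+H_{1,1}-H-H_{1,2}&=b+1-x-q(2p-1)=\theta\log x .
\end{align*}
Integrating, and comparing the values at $t=0$, we find that
\begin{equation}\label{E:products}
\begin{gathered}
 p=\frac ab\,\frac{\mathcal T_{1,1}\mathcal T_{-1,-1}}{\mathcal T^2},\qquad
 p-1=\frac{a-b}b\,\frac{\mathcal T_{0,1}\mathcal T_{0,-1}}{\mathcal T^2},\\
 x=(b+1)\frac{\mathcal T_{0,1}\mathcal T_{1,1}}{\mathcal T\,\mathcal T_{1,2}} .
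\end{gathered}
\end{equation}

We claim that $\mathcal T=T$. For $a=0$ we have $p=0$, so $\mathcal T(0,b)=1$.
In this case $H_{1,1}=q$ and $\theta q+q^2+bq=t$. Hence
$\omega=\mathcal T(1,b+1)$ satisfies $\theta^2\omega+b\,\theta\omega=t\omega$,
and
\[
 \omega=\sum_{s\ge0}\frac{\Gamma(b+1)\,t^s}{s!\,\Gamma(s+b+1)}=T(1,b+1).
\]
By \eqref{E:products} and $\theta H=tp$, the series $F_n=\mathcal T(n,b+n)$
satisfy
\begin{equation}\label{E:Toda}
 F_n^2\,\theta^2\log F_n=C_n\,t\,F_{n+1}F_{n-1},\qquad n\ge1,
\end{equation}
with constants $C_n\ne0$. By Lemma \ref{L:Hankel}, the determinant
$\Omega_n=\det(\theta^{i+j}\omega)_{0\le i,j<n}$ is a non-zero constant multiple
of $t^{n(n-1)/2}\,T(n,b+n)$. Jacobi's identity
$\Omega_n^2\,\theta^2\log\Omega_n=\Omega_{n+1}\Omega_{n-1}$ shows that the series
$T(n,b+n)$ also satisfy relations of the form \eqref{E:Toda}. All these series
have constant term $1$, so by induction $\mathcal T(n,b+n)=T(n,b+n)$ for all
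$n\ge0$ and all $b\notin\Z$. The coefficients of $\mathcal T(a,b)$ and $T(a,b)$
are polynomials in $a$, so the claim follows.

The formulas \eqref{E:xy} now follow from \eqref{E:products}, and so does
\begin{equation}\label{E:NT}
 N=x^2(y-1)\dn y=z(z-b)\,\frac{T(z+1,b)\,T(z-1,b)}{T(z,b)^2}.
\end{equation}
After clearing denominators, Lemma \ref{L:upper} turns \eqref{E:dP} and
\eqref{E:NT} into identities between entire functions of $(z,t)$. Fix $t\ne0$.
None of the factors in \eqref{E:xy} vanishes identically, since $T(0,b)=1$ for
every $b\notin\Z$. Also $y\not\equiv1$, since $y(-1)=0$. So $(x,y)$ is a
meromorphic solution of order at most $2/3$.

If $T(z,b)$ had order less than $2/3$, then Proposition \ref{P:key} would give
$z(z-b)=O(z^{-2})$, which is false. If $(x,y)$ had order less than $2/3$, then
it would be rational by Theorem \ref{T:lower}. Proposition \ref{P:key} with
$\tau=1$ would then give $N=O(z^{-2})$. But \eqref{E:NT} and Lemma \ref{L:CF}
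show that $N/z^2\to1$ on a sequence of circles. This completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:irr}}

\begin{proof}
We use the following facts from Sakai's theory \cite{Sak}, \cite{KNY}. The
patterns (A), (B) and (C) are resolved by blowing up
$\mathbf P^1\times\mathbf P^1$ twice over $(x,y)=(\infty,0)$, twice over
$(\infty,1)$ and four times over $(0,\infty)$. The resulting surface $X_z$ has
an anticanonical divisor $Z$ of type $D_6^{(1)}$, which lies over the lines
$x=\infty$ and $y=\infty$. Let $\delta$ be the class of $Z$.
\begin{enumerate}
\item[(a)] The classes orthogonal to all components of $Z$ are generated by
$\delta$ and by two orthogonal classes $\alpha_1,\alpha_2$ of self-intersection
$-2$.
\item[(b)] The system \eqref{E:dP} defines an isomorphism $X_z\to X_{z+1}$,
which sends $\alpha_1$ to $\alpha_1-\delta$.
\item[(c)] The period map takes the values $z+1$, $z-b$ and $1$ on $\alpha_1$,
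$\alpha_2$ and $\delta$. It vanishes on the class of any curve disjoint
from $Z$.
\end{enumerate}

We first show that $(x,y)$ cannot have transcendence degree one over a
difference field $K$. Otherwise its locus over $K$ is a curve $\mathcal C$, not
contained in $Z$, whose class is fixed by the isomorphism in (b). Then
$\mathcal C\cdot\alpha_1=\mathcal C\cdot(\alpha_1-\delta)$, so $\mathcal C$ is
disjoint from $Z$. Let $i\alpha_1+j\alpha_2+s\delta$ be the class of a component
of $\mathcal C$ over the algebraic closure of $K$. By (c),
$i(z+1)+j(z-b)+s=0$. So $j=-i$, and the self-intersection is $-4i^2$. By
adjunction it is at least $-2$. Hence $i=j=s=0$, which is absurd.

The transcendence degree over $K_0$ is not zero, so it is two. It remains two
after an extension of transcendence degree at most one. Finally, suppose that it
is two over $K$, and that $\up Y=AY$ with $A$ over $K$. Adjoin to $K(Y,x,y)$ a
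square matrix $\Phi$ of indeterminates, and define $\up\Phi=A\Phi$. The
transcendence degree of $(x,y)$ over $K(\Phi)$ is still two. The entries of
$\Phi^{-1}Y$ are fixed by the shift, so they can be adjoined one at a time.
Hence $x$ and $y$ are algebraically independent over $K(\Phi,Y)$, and so over
$K(Y)$.
\end{proof}

\section{Entire Solutions of Every Rational Order}\label{S:rational}

\subsection{Main result}

\begin{theorem}\label{T:rational}
Let $\rho\in(0,1)$ be rational, and write $\rho=2k/(l+2)$, where $k$ and $l$ are
positive integers and $l$ is even. Let $b$ be a real transcendental number, let
$t>0$, and put $f(z)=T_{k,l}(z,b;t)$.
\begin{enumerate}
\item[(i)] The function $f$ is entire, of order $\rho$ and of mean type.
\item[(ii)] It satisfies an algebraic difference equation.
\item[(iii)] For all but countably many $t$, it satisfies no linear difference
equation with polynomial coefficients.
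\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{T:rational}}

\begin{proof}
(i) We have $k\le l/2$, so Lemma \ref{L:upper} gives the upper bound. At a
positive integer $z=n$ every term of \eqref{E:T} is non-negative. The
$d\times d$ square with $d\le n/2$ contributes at least
\[
 \Big(\frac{t\,(n/2)^k}{(2d)^2(|b|+d)^l}\Big)^{d^2}.
\]
Let $d$ be the integer part of $\varepsilon n^{k/(l+2)}$, where $\varepsilon>0$
is small. Then $\log f(n)\ge d^2$ for large $n$, which proves (i).
\smallskip

(ii) We show that a fixed number of data at $z=n$ determine all the values
$f(n+j)$. The method is the usual one for discrete orthogonal polynomials;
compare \cite{BB}. Let $n$ be large, and let $\pi_j(s)$ be the monic orthogonal
polynomials for the positive weight $W_n$. Let $\kappa_j$ be their squared
norms. Then
\[
 s\pi_j=\pi_{j+1}+\alpha_j\pi_j+\beta_j\pi_{j-1},\qquad
 \beta_j=\kappa_j/\kappa_{j-1}>0 .
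\]
Put $\phi(s)=t(s+1)^k$ and $\psi(s)=s^2(s+b-n)^l$. Then $\psi(0)=0$ and
$\psi(s+1)W_n(s+1)=\phi(s)W_n(s)$. Hence
\[
 \big\langle\phi(s)\pi_j(s+1),\,\pi_i(s)\big\rangle
 =\big\langle\pi_j(s),\,\psi(s)\pi_i(s-1)\big\rangle .
\]
So $\phi(s)\pi_j(s+1)$ is a linear combination of
$\pi_{j-l-2},\dots,\pi_{j+k}$, in which $\pi_{j-l-2}$ has coefficient
$\kappa_j/\kappa_{j-l-2}$. Using the recurrence, we obtain
\begin{equation}\label{E:ladder}
 \phi(s)\begin{pmatrix}\pi_j(s+1)\\ \pi_{j-1}(s+1)\end{pmatrix}
 =M_j(s)\begin{pmatrix}\pi_j(s)\\ \pi_{j-1}(s)\end{pmatrix},\qquad
 M_j=\begin{pmatrix}A_j&B_j\\ C_j&E_j\end{pmatrix}.
\end{equation}
The entries are polynomials of degree at most $l+2$, with $\deg A_j\le l$ and
$B_j=\beta_js^{l+1}+\cdots$. Since $\pi_j$ and $\pi_{j-1}$ are coprime and
$j\ge n$ is large, a matrix of bounded degree is determined by
\eqref{E:ladder}. Therefore
\[
 M_{j+1}(s)=J_j(s+1)M_j(s)J_j(s)^{-1},\qquad
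 J_j=\begin{pmatrix}s-\alpha_j&-\beta_j\\1&0\end{pmatrix}.
\]
In particular $A_{j+1}=E_j-(s+1-\alpha_j)B_j/\beta_j$. The coefficient of
$s^{l+1}$ here must vanish, and it contains $\alpha_j$ with coefficient one.
Thus $\beta_j$, $\alpha_j$ and $M_{j+1}$ are rational functions of the
coefficients of $M_j$.

Let $v_n$ be the vector consisting of the coefficients of $M_n$, the numbers
$\mathcal D_n[W_n]$, $\kappa_n$, $\gamma_n$, $\gamma_{n+1}$, and the derivatives
of orders $0,\dots,l-1$ of $\pi_n$ and $\pi_{n-1}$ at $s=n-b$. Its length $d$
does not depend on $n$. By \eqref{E:ladder} and the recurrence, $n$ and $v_n$
determine rationally the same derivatives of every $\pi_j$, $j\ge n$, at every
point $n-b+i$, $i\ge0$. They also determine $\gamma_{n+j}$ and
$\mathcal D_{n+j}[W_n]=\mathcal D_n[W_n]\kappa_n\cdots\kappa_{n+j-1}$. Now
\[
 W_{n+j}(s)=W_n(s)\prod_{i=0}^{j-1}(s-n+b-i)^l .
\]
The classical formula of Christoffel \cite[\S2.5]{Sze}, in its determinant form
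\cite{BH}, states that
\[
 \mathcal D_\nu\Big[W_n\prod_{i=1}^e(s_i-s)\Big]
 =\mathcal D_\nu[W_n]\,
 \frac{\det\big(\pi_{\nu+i'-1}(s_i)\big)_{1\le i,i'\le e}}
 {\prod_{i<i'}(s_{i'}-s_i)},
\]
with derivatives in place of repeated rows when points coincide. By
Lemma \ref{L:Hankel} it follows that $f(n+j)=R_j(n,v_n)$. Here $R_j$ is a
rational function which does not depend on $n$ and is regular at $(n,v_n)$.

The $d+1$ functions $R_0(z,v),\dots,R_d(z,v)$ are algebraically dependent over
$\C(z)$. So for some polynomial $P\ne0$, the entire function
$P(z,f(z),\dots,f(z+d))$ vanishes at all large integers. Its order is less than
one, so it vanishes identically.
\smallskip

(iii) Suppose the contrary. An inhomogeneous equation can be made homogeneous
by taking differences. So for some $J$ the functions $z^i\Delta^jf$,
$0\le i,j\le J$, are linearly dependent for uncountably many $t$. The maximal
minors of the matrix of their Taylor coefficients are entire in $t$, and hence
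vanish identically. This gives a non-trivial identity
\[
 \sum_jP_j(z,t)\,\Delta^jT_{k,l}(z,b;t)=0,
\]
where the $P_j$ are polynomials in $z$ with coefficients entire in $t$.

Put $t=\epsilon^k$ and $z=\zeta/\epsilon$. Then $T_{k,l}$ becomes a power series
in $\zeta$ and $\epsilon$, on which $\Delta^j$ acts as
$\epsilon^j(\partial_\zeta^j+O(\epsilon))$. We multiply the identity by a
suitable power of $\epsilon$ and put $\epsilon=0$. The result is a non-trivial
linear differential equation with polynomial coefficients for
\[
 \sum_ng_n(b)\zeta^{kn},\qquad
 g_n(b)=\sum_{|\lambda|=n}h_\lambda^{-2}\prod(b+c)^{-l}.
\]
Hence $\sum_{i=0}^IQ_i(n)g_{n+i}(b)=0$ for all large $n$, with polynomials $Q_i$
and $Q_I\ne0$. These are linear conditions over $\Q(b)$ on the coefficients of
the $Q_i$, so we may take $Q_i\in\Q[n,b]$. Since $b$ is transcendental, the
recurrence holds identically in $b$.

Choose an integer $b_0$ with $Q_I(n,b_0)\not\equiv0$. The recurrence shows that
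the order of the pole of $g_n$ at $b_0$ is bounded in $n$. But all terms of
$g_n$ are positive for real $b$. So this order is $l$ times the largest number
of boxes of content $-b_0$ in a partition of $n$, which tends to infinity. This
contradiction proves (iii).
\end{proof}

\section{Second Order Algebraic Difference Equations}\label{S:second}

\begin{theorem}\label{T:Zim}
Let $f$ be a transcendental entire solution of an algebraic difference equation
$P\big(z,f(z),f(z+1),f(z+2)\big)=0$. Then $\sigma(f)>0$.
\end{theorem}

\begin{proof}
Suppose that $\sigma(f)=0$, and let $z_j$ be the zeros of $f$. Put
\[
 \vartheta=z\frac d{dz},\qquad \nu=\frac{zf'}f,\qquad
 u=\frac{z\Delta f}f,\qquad v=z\Delta u .
\]
The change of variables from $(f(z+1),f(z+2))$ to $(u,v)$ is birational over
$\C(z,f)$. So the equation takes the form $\sum_{j=0}^dQ_j(z,u,v)f^j=0$, with
polynomials $Q_j$ and $Q_d\ne0$. Let $Q(u,v)$ be the coefficient of the highest
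power of $z$ in $Q_d$.

Fix a small $\varepsilon>0$. Let $\Omega$ be the set of large $z$ with
$|z-z_j|\ge r^{1-\varepsilon}$ for all $j$. Since
$\sum_{z_j\ne0}|z_j|^{-\varepsilon}<\infty$, the circle $|z|=r$ lies in $\Omega$
for all $r$ outside a set of finite logarithmic measure. For the same reason,
from each large circle there issues a radial half-line contained in $\Omega$.

For $z\in\Omega$, Hadamard's theorem gives $\nu=O(r^{2\varepsilon})$ in the disc
of radius $r^{1-\varepsilon}/2$ about $z$. By Cauchy's estimates
$\vartheta\nu=O(r^{3\varepsilon})$, and both $u-\nu$ and $v-\vartheta\nu$ are
$O(r^{5\varepsilon-1})$. So there is a constant $K$ such that, if $\varepsilon$
is small enough,
\begin{equation}\label{E:Q}
 Q(\nu,\vartheta\nu)=O(r^{-1/2})\qquad
 \text{when } z\in\Omega \text{ and } |f(z)|\ge r^K .
\end{equation}

Choose $R_0$ large. For $|\nu|\ge R_0$, each branch $V=\varphi(\nu)$ of the curve
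$Q(\nu,V)=0$ is either identically zero or asymptotic to some $c\nu^a$ with
$c\ne0$. The non-zero branches, and the differences of distinct branches, have
modulus at least $|\nu|^{-C}$ for some constant $C$. Let $G$ be the part of
$\Omega$ where $|f|\ge r^K$ and $|\nu|\ge R_0$. By \eqref{E:Q}, at each large
point of $G$ there is a branch with
\begin{equation}\label{E:branch}
 \vartheta\nu=\varphi(\nu)+O(r^{-\gamma}),
\end{equation}
where $\gamma>0$ depends only on $Q$. (If $Q$ does not involve $V$, then
\eqref{E:Q} says that $G$ has no large points, and the next paragraph already
gives a contradiction.) We take $\varepsilon$ so small that
$r^{-\gamma}=o(|\nu|^{-C})$ in $G$. Then the branch is unique, and along a path
in $G$ it changes by analytic continuation.

We now find a starting point. The function $B(s)=\log M(e^s,f)$ is convex,
$B'(s)\to\infty$, and both $\log B(s)$ and $\log B'(s)$ are $o(s)$. So for each
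$\delta>0$ the inequalities $B''\le\delta B'$ and $B'\le\delta B$ hold on a set
of density one. Choose a large $s$ in this set for which the circle
$|z|=r_0=e^s$ lies in $\Omega$. Let $z_0$ be a point of maximum modulus on this
circle. Then $\log|f(z_0e^w)|\le B(s+\operatorname{Re}w)$, with equality at
$w=0$. Comparing the terms of the first and second order, we get
\[
 \nu_0:=\nu(z_0)=B'(s)\le\delta\log M(r_0,f),\qquad
 |\vartheta\nu(z_0)|\le B''(s)\le\delta\nu_0 .
\]
Thus $z_0\in G$. If $\delta$ is small and $s$ is large, then the branch at $z_0$
is either zero or has exponent $a<1$.

Let $z$ travel once round the circle from $z_0$. As long as $z$ stays in $G$,
\eqref{E:branch} gives $\nu=\nu_0(1+o(1))$. Hence
\[
 \log|f(z)|\ge\log M(r_0,f)-4\pi\nu_0\ge(1-4\pi\delta)\log M(r_0,f)
 >K\log r_0+2 .
\]
So the whole circle lies in $G$. If $\varphi\not\equiv0$, then
$\vartheta\nu=\varphi(\nu_0)(1+o(1))$ on the circle. This is impossible, because
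$\vartheta\nu$ has mean value zero there. Therefore $\varphi\equiv0$.

Next let $z$ move out along a radial half-line in $\Omega$. As long as it stays
in $G$, we have $\vartheta\nu=O(r^{-\gamma})$, and so
$\nu=\nu_0+O(r_0^{-\gamma})$. Then $\operatorname{Re}\nu>K$, so $|f|/r^K$
increases, and the whole half-line lies in $G$. Finally let $z$ leave the
half-line along any larger circle contained in $\Omega$. Again
$\nu=\nu_0+O(r_0^{-\gamma})$ while $z$ stays in $G$. As $\nu_0$ is real,
$\log|f|$ changes by less than $1$, and so this circle lies in $G$ as well.

The number of zeros of $f$ inside such a circle is the mean value of $\nu$ on
it, which is at most $\nu_0+1$. Thus $f$ has finitely many zeros. Being of order
zero, it is a polynomial, which is a contradiction.
\end{proof}

\section{Concluding Remarks}\label{S:remarks}

The exponent $2/3$ can be seen from a formal computation. Suppose that $S$ and
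$u$ behave like powers of $z$, with $S$ large and $S=o(z)$. The dominant terms
of \eqref{E:I2} and \eqref{E:I3} are then $zU^2+4SU=0$ and $SU^2=t^2$. They give
\[
 S^3=t^2z^2/16 .
\]
Since $S$ is approximately $z^2(\log\tau)''$, this suggests that $\log\tau$ has
size $z^{2/3}$. Lemma \ref{L:CF} by itself only controls first logarithmic
differences, by $r^{\sigma-1+\varepsilon}$. The exact value in \eqref{E:main}
depends on the bound $r^{\sigma-2+\varepsilon}$ for second logarithmic
differences in Lemma \ref{L:second}.

We have proved \eqref{E:main} only for the equation \eqref{E:dP}. We do not know
whether some other second order equation has an irreducible solution of smaller
order, or whether \eqref{E:xy} is the only solution of \eqref{E:dP} of order less
than one.

Nor have we been able to extend Theorem \ref{T:Zim} to equations of the third
and higher orders. The argument of \S\ref{S:second} cannot suffice there. It
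applies equally to differential equations, and for these Valiron's example shows
that the conclusion fails. So it remains open whether a transcendental entire
function of order zero, or of irrational order less than one, can satisfy an
algebraic difference equation. Theorem \ref{T:rational} shows that the entire
solutions of order less than one need not satisfy linear equations, so the
linear theory does not settle this question.

\begin{thebibliography}{99}

\bibitem{AHH} M. J. Ablowitz, R. Halburd and B. Herbst, \emph{On the extension
of the Painlev\'e property to difference equations}, Nonlinearity \textbf{13}
(2000), 889--905.

\bibitem{BB} A. Borodin and D. Boyarchenko, \emph{Distribution of the first
particle in discrete orthogonal polynomial ensembles}, Comm. Math. Phys.
\textbf{234} (2003), 287--338.

\bibitem{BH} E. Br\'ezin and S. Hikami, \emph{Characteristic polynomials of
random matrices}, Comm. Math. Phys. \textbf{214} (2000), 111--135.

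\bibitem{CF} Y.-M. Chiang and S.-J. Feng, \emph{On the growth of logarithmic
differences, difference quotients and logarithmic derivatives of meromorphic
functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3767--3791.

\bibitem{CF2} Y.-M. Chiang and S.-J. Feng, \emph{On the growth of logarithmic
difference of meromorphic functions and a Wiman--Valiron estimate}, Constr.
Approx. \textbf{44} (2016), 313--326.

\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{How instanton
combinatorics solves Painlev\'e VI, V and III's}, J. Phys. A \textbf{46} (2013),
335203.

\bibitem{GRP} B. Grammaticos, A. Ramani and V. Papageorgiou, \emph{Do integrable
mappings have the Painlev\'e property?}, Phys. Rev. Lett. \textbf{67} (1991),
1825--1828.

\bibitem{HK} R. G. Halburd and R. J. Korhonen, \emph{Finite-order meromorphic
solutions and the discrete Painlev\'e equations}, Proc. London Math. Soc.
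\textbf{94} (2007), 443--474.

\bibitem{IW} K. Ishizaki and Z.-T. Wen, \emph{Possible orders of transcendental
meromorphic solutions of linear difference equations with polynomial
coefficients}, J. Anal. Math. \textbf{155} (2025), 459--483; see also
arXiv:2301.06290.

\bibitem{IY} K. Ishizaki and N. Yanagihara, \emph{Wiman--Valiron method for
difference equations}, Nagoya Math. J. \textbf{175} (2004), 75--102.

\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, \emph{Geometric aspects of
Painlev\'e equations}, J. Phys. A \textbf{50} (2017), 073001.

\bibitem{Nis} S. Nishioka, \emph{Decomposable extensions of difference fields},
Funkcial. Ekvac. \textbf{53} (2010), 489--501.

\bibitem{Oka} K. Okamoto, \emph{Studies on the Painlev\'e equations IV. Third
Painlev\'e equation $P_{\mathrm{III}}$}, Funkcial. Ekvac. \textbf{30} (1987),
305--332.

\bibitem{OS} A. Yu. Orlov and D. M. Scherbin, \emph{Hypergeometric solutions of
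soliton equations}, Theoret. and Math. Phys. \textbf{128} (2001), 906--926.

\bibitem{Pol} G. P\'olya, \emph{Zur Untersuchung der Gr\"ossenordnung ganzer
Funktionen, die einer Differentialgleichung gen\"ugen}, Acta Math. \textbf{42}
(1920), 309--316.

\bibitem{RGS} A. Ramani, B. Grammaticos and J. Satsuma, \emph{Bilinear discrete
Painlev\'e equations}, J. Phys. A \textbf{28} (1995), 4655--4665.

\bibitem{Sak} H. Sakai, \emph{Rational surfaces associated with affine root
systems and geometry of the Painlev\'e equations}, Comm. Math. Phys.
\textbf{220} (2001), 165--229.

\bibitem{Shi} S. Shimomura, \emph{Meromorphic solutions of difference Painlev\'e
equations}, J. Phys. A \textbf{42} (2009), 315213.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., Providence, RI, 1975.

\bibitem{Val} G. Valiron, \emph{Sur une fonction enti\`ere d'ordre nul qui est
solution d'une \'equation diff\'erentielle alg\'ebrique}, C. R. Acad. Sci. Paris
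\textbf{180} (1925), 571--572.

\bibitem{XLL} X. Xiang, J. Long and M. Li, \emph{Completely regular growth of
transcendental entire solutions to linear difference equations with polynomial
coefficients}, arXiv:2611.16865.

\bibitem{Zim} V. V. Zimoglyad, \emph{On the order of growth of transcendental
entire solutions of algebraic differential equations of second order}, Math.
USSR-Sb. \textbf{14} (1971), 281--296.

\end{thebibliography}

\end{document}
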